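\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prob}[1]{\mathsf{Pr}\left[\,#1\,\right]}
\newcommand{\expec}[1]{\mathsf{E}\left[\,#1\,\right]}

\begin{document}
\title{A Short Proof of the Kiwi--Soto Theorem on\\ Largest Non-crossing Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-crossing matching of an ordered $d$-partite hyper-graph is a sequence of edges that increases strictly in every coordinate. Kiwi and Soto showed that if the size of a largest such matching in a random model is concentrated, then an estimate of its median on small instances extends to all large, reasonably balanced ones. We give a short proof. It cuts a matching into two halves and sums the resulting errors over dyadic scales. It needs neither the block independence hypothesis nor one of the two restrictions on the balance exponent. We also show that the other restriction has to be a strict inequality, as the original proof tacitly assumes.
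\end{abstract}

\section{Introduction}\label{sec:intro}
Write down two random words over an alphabet of $k$ letters, and join a position of the first to a position of the second whenever they carry the same letter. Common subsequences of the words correspond to non-crossing matchings of this bipartite graph. Chv\'atal and Sankoff~\cite{cs75} proved that for words of length $n$ the largest one has expected size asymptotic to $\gamma_k n$. Kiwi, Loebl and Matou\v{s}ek~\cite{klm05} proved that $\gamma_k\sqrt{k}\to2$ as $k\to\infty$.

One may instead join each pair of positions independently with probability $p$. The analogous constant is then asymptotic to $2\sqrt p$ as $p\to0$~\cite{seppalainen97,klm05}. In both examples a small instance resembles a random permutation, and the difficulty lies in passing from small instances to large ones. The Main Theorem of Kiwi and Soto~\cite{ks11} makes this passage for a general class of random hyper-graphs. We now set up the language needed to state it.

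\medskip
Fix $d\geq2$. For a vector $m=(m_1,\ldots,m_d)$ of positive integers, put
\[
N(m)=(m_1\cdots m_d)^{1/d}\qquad\text{and}\qquad S(m)=m_1+\cdots+m_d\,.
\]
We write $\preceq$ for the coordinatewise order. Let $K_m$ be the complete $d$-partite hyper-graph with ordered color classes $[m_1],\ldots,[m_d]$ and edge set $[m_1]\times\cdots\times[m_d]$. A \emph{non-crossing matching} of a hyper-subgraph $H$ of $K_m$ is a set of node-disjoint edges of $H$ that is a chain for $\preceq$. Its largest possible size is denoted by $L(H)$.

A \emph{model} $\calD$ assigns to each $m$, and each value of an \emph{internal parameter} $t$, a distribution $\calD(K_m)$ on the hyper-subgraphs of $K_m$. We write $L_m$ for $L(H)$ when $H$ has this distribution.

\begin{definition}
A model is \emph{monotone} if, for $H$ drawn from $\calD(K_m)$ and nonempty sets $A_j\subseteq[m_j]$, the hyper-graph induced on $A_1\times\cdots\times A_d$ has distribution $\calD(K_{|A_1|,\ldots,|A_d|})$. A \emph{weakly monotone} model need only be defined for $m_1=\cdots=m_d$, and need only have this property for $A_1=\cdots=A_d$.
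\end{definition}

In such a model $L_m$ stochastically dominates $L_{m'}$ whenever $m'\preceq m$. The (weak) random hyper-graph models of~\cite{ks11} are the (weakly) monotone models that also have \emph{block independence}, meaning that node-disjoint induced hyper-graphs of the above kind are independent. We will not use that property.

\subsection{Main contributions}
The theorem rests on two hypotheses, both taken from~\cite{ks11}. The first concerns instances of every size.

\begin{definition}\label{def:conc}
A model has \emph{concentration constant} $h>0$ if, for all $t$ and $m$, the variable $L_m$ has a median $\mu=\mu(m)$ such that for all $s\geq0$,
\[
\prob{L_m\leq(1-s)\mu}\leq2\exp(-hs^2\mu)\,,\qquad
\prob{L_m\geq(1+s)\mu}\leq2\exp\Bigl(-\frac{hs^2}{1+s}\,\mu\Bigr)\,.
\]
\end{definition}

The second locates the median, but only for small instances.

\begin{definition}\label{def:median}
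Let $c>0$ and $\lambda\geq0$. A model admits a \emph{$(c,\lambda,\theta)$-median} if for every $\delta>0$ there are constants $a,b,t'$ with the following property. Whenever $t\geq t'$, $N(m)\geq at^\lambda$ and $bS(m)\leq t^\theta$, every median of $L_m$ lies between $(1-\delta)cN(m)/t^\lambda$ and $(1+\delta)cN(m)/t^\lambda$.
\end{definition}

\begin{theorem}[Main Theorem]\label{th:main}
Let $\calD$ be a monotone model with concentration constant $h$ and a $(c,\lambda,\theta)$-median. For every $\epsilon>0$ there are $t_0$ and $A$ with the following property. Let $t\geq t_0$ and $n=(n_1,\ldots,n_d)$, and put $N=N(n)$, $S=S(n)$ and $M=cN/t^\lambda$. If
\[
N\geq At^\lambda\quad\text{(size constraint)}\qquad\text{and}\qquad
S\leq\frac{t^{\theta-\lambda}}{A}\,N\quad\text{(balance condition)},
\]
then the mean and every median of $L_n$ lie between $(1-\epsilon)M$ and $(1+\epsilon)M$, and
\begin{align}
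\prob{L_n\leq(1-\epsilon)M}&\leq\exp\Bigl(-\frac h8\,\epsilon^2M\Bigr)\,,\label{eqn:lower}\\
\prob{L_n\geq(1+\epsilon)M}&\leq\exp\Bigl(-\frac h8\,\frac{\epsilon^2}{1+\epsilon}\,M\Bigr)\,.\label{eqn:upper}
\end{align}
If $\calD$ is only weakly monotone and $n_1=\cdots=n_d$, then~\eqref{eqn:lower} and the lower bounds on the mean and the medians remain valid.
\end{theorem}

In~\cite{ks11} the balance condition is $S\leq g(t)N$, where $g=O(t^\eta)$ and $0\leq\eta\leq\min\{\lambda/(d-1),\theta-\lambda\}$. If $\eta<\theta-\lambda$, then $g(t)\leq t^{\theta-\lambda}/A$ for all large $t$, so every assertion of their theorem follows from Theorem~\ref{th:main} on increasing $t_0$. The printed statement also allows $\eta=\theta-\lambda$. Their proof does not, since it chooses exponents with $\lambda<\alpha<\beta<\theta-\eta$~\cite[\S3.1]{ks11}. In fact \emph{the statement is false at that endpoint}, as Remark~\ref{rem:endpoint} shows. Theorem~\ref{th:main} says that it becomes true there once the constant implicit in $g$ is small enough.

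\medskip
The only earlier proof we know of is that of Kiwi and Soto, which extends the one in~\cite{klm05}. For the upper bound it cuts a matching into many blocks and counts the possible types of such partitions. It then bounds the probability of each type using independence, an enlargement of the small blocks, and the H\"older and Cauchy--Schwarz inequalities. The lower tail takes a second enumeration.

Two observations make these steps unnecessary. First, concentration is assumed at every size, so both tails follow once the median of $L_n$ is located. Second, bounding a median only requires pushing a probability below $1/2$. For this it is enough to cut the matching once and take a union bound over the polynomially many positions of the cut.

The ingredients have precedents. Our lower bound on the mean is the superadditivity argument of~\cite{cs75,klm05,ks11}. The use of concentration to reverse superadditivity up to a small error comes from the work of Alexander~\cite{alexander94} on convergence rates for common subsequences. Halving and summing the errors over dyadic scales is, as we recall it, the method of Rhee's short proof~\cite{rhee95} of Alexander's result. Cutting an alignment according to the sum of the lengths of its pieces appears also in~\cite{lmt10}. What is added here is to run the halving on a grid of suitably scaled cells, for boxes of all shapes at once. This makes the recursion independent of $t$ and of the proportions of $n$.

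\subsection{Preliminaries}\label{sec:prelim}
We first put Definition~\ref{def:conc} in the form in which it will be used.

\begin{lemma}\label{lem:conc}
Suppose that $\mu=\mu(m)>0$.
\begin{enumerate}
\item[(i)] If $0\leq y<z\leq\mu$, then $\prob{L_m\leq y}\leq2\exp(-h(z-y)^2/z)$.
\item[(ii)] If $\mu\leq z<y$, then $\prob{L_m\geq y}\leq2\exp(-h(y-z)^2/y)$.
\item[(iii)] For every $\delta>0$ there is $\mu_0=\mu_0(\delta,h)>0$ such that $\mu\geq\mu_0$ implies $|\expec{L_m}-\mu|\leq\delta\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) take $s=1-y/\mu\geq1-y/z$. For (ii) take $s=y/\mu-1$, so that $s^2\mu/(1+s)=(y-\mu)^2/y$. For (iii), integrating the tails gives
$\expec{|L_m/\mu-1|}\leq\int_0^\infty4\exp(-h\mu s^2/(1+s))\,ds$,
which tends to $0$ as $\mu\to\infty$ by dominated convergence.
\end{proof}

\paragraph{Constants.}
Given $\epsilon$, let $\delta=\min\{\epsilon,1\}/12$. Take $\mu_0$ from Lemma~\ref{lem:conc} and $a,b,t'$ from Definition~\ref{def:median}. Increasing the latter, we may assume that $a,b,t'\geq1$ and $(1-\delta)ca\geq\max\{\mu_0,1/\delta\}$. Let $R$ be a power of $2$ so large that
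\begin{equation}\label{eqn:R}
5R^{-1/3}\leq\delta\qquad\text{and}\qquad
4(2r+1)^d\exp(-hr^{1/3}/3)<\frac12\quad\text{for all } r\geq R\,.
\end{equation}
In particular $R\geq1/\delta$. Put $t_0=t'$, and choose $A$ with
\begin{equation}\label{eqn:A}
A\geq8abdR\qquad\text{and}\qquad
\exp\Bigl(-\frac h8\,\frac{\epsilon^2}{1+\epsilon}\,cA\Bigr)<\frac12\,.
\end{equation}
Let $t$ and $n$ be as in the Main Theorem. Denote the right-hand sides of~\eqref{eqn:lower} and~\eqref{eqn:upper} by $P_-$ and $P_+$. Since $M\geq cA$, both are less than $1/2$.

\paragraph{Cells.}
Let $q$ be the power of $2$ with $at^\lambda\leq N/q<2at^\lambda$. The size constraint gives $q>A/(2a)\geq R$. A \emph{cell} will be a box with side lengths
\[
u=(\lceil n_1/q\rceil,\ldots,\lceil n_d/q\rceil)\,,
\qquad\text{and we put}\qquad \rho=cN(u)/t^\lambda\geq ca\geq1\,.
\]
For a vector $x$ of positive integers, $xu=(x_1u_1,\ldots,x_du_d)$ is the size of a box with $x_j$ cells in direction $j$.

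Boxes with few cells are covered by Definition~\ref{def:median}. Indeed, $N(xu)\geq N/q\geq at^\lambda$. Also $S/q\geq dN/q\geq d$, so $S(u)\leq S/q+d\leq2S/q\leq4at^\theta/A$ by the balance condition. If all $x_j\leq2dR$, then~\eqref{eqn:A} gives $bS(xu)\leq t^\theta$. Thus
\begin{equation}\label{eqn:small}
\text{if all $x_j\leq2dR$, every median of $L_{xu}$ lies between $(1-\delta)\rho N(x)$ and $(1+\delta)\rho N(x)$.}
\end{equation}

In particular, every median of $L_u$ is at least $(1-\delta)\rho\geq\max\{\mu_0,1/\delta\}$. This has two consequences. First, $\mu(m)\geq\mu_0$ for all $m\succeq u$, so every part of Lemma~\ref{lem:conc} applies to $L_n$ and to each $L_{xu}$. Second, $u_j\geq1/\delta$ for all $j$, because $L_u\leq u_j$. As $q(u_j-1)<n_j\leq qu_j$, we obtain
\begin{equation}\label{eqn:round}
(1-\delta)qu\preceq n\preceq qu\,,\qquad\text{and hence}\qquad(1-\delta)q\rho\leq M\leq q\rho\,.
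\end{equation}

\subsection{Organization}
Section~\ref{sec:lower} proves the lower bounds of the Main Theorem and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:appl} is not part of the proof. It applies the theorem to the binomial model and shows that the factor $1/A$ in the balance condition cannot be replaced by an arbitrary constant.

\section{Lower bounds}\label{sec:lower}
By~\eqref{eqn:round}, we can place $\lfloor(1-\delta)q\rfloor\geq(1-2\delta)q$ node-disjoint cells one after another along the diagonal of $K_n$. The union of non-crossing matchings of these cells is a non-crossing matching. Monotonicity, Lemma~\ref{lem:conc}(iii), \eqref{eqn:small} and~\eqref{eqn:round} now give
\[
\expec{L_n}\ \geq\ (1-2\delta)q\,\expec{L_u}\ \geq\ (1-2\delta)(1-\delta)^2q\rho\ \geq\ (1-4\delta)M\,,
\]
which proves the lower bound on the mean. By Lemma~\ref{lem:conc}(iii) again,
\[
\mu(n)\ \geq\ \frac{\expec{L_n}}{1+\delta}\ \geq\ (1-5\delta)M\ \geq\ (1-\epsilon/2)M\,.
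\]
If $\epsilon>1$, the event in~\eqref{eqn:lower} is empty. Otherwise Lemma~\ref{lem:conc}(i), with $z=(1-\epsilon/2)M$, yields
\[
\prob{L_n\leq(1-\epsilon)M}\ \leq\ 2\exp(-h\epsilon^2M/4)\ =\ 2P_-^2\ \leq\ P_-\ <\ \frac12\,.
\]
This proves~\eqref{eqn:lower} and shows that every median of $L_n$ exceeds $(1-\epsilon)M$.

\begin{remark}
If $n_1=\cdots=n_d$, then $u_1=\cdots=u_d$ and each diagonal cell has the form $I\times\cdots\times I$. The argument above involves only these cells and $K_n$, and uses~\eqref{eqn:small} only for $L_u$. It therefore also proves the assertion about weakly monotone models.
\end{remark}

\section{Upper bounds}\label{sec:upper}

\subsection{Basic definitions}
Let $\one=(1,\ldots,1)$. For a vector $x$ of positive integers, let $\ell(x)=\sum_j(x_j-1)$, the number of steps in an increasing lattice path from $\one$ to $x$. For a positive integer $r$, define
\[
F(r)=\text{the largest median of any $L_{xu}$ with $\ell(x)\leq dr$.}
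\]
By the inequality of arithmetic and geometric means, $\ell(x)\leq dr$ implies $N(x)\leq r+1$. It also implies $x_j\leq2dr$ for all $j$. So~\eqref{eqn:small} gives
\begin{equation}\label{eqn:base}
F(R)\ \leq\ (1+\delta)\rho(R+1)\ \leq\ (1+3\delta)\rho R\,.
\end{equation}

\subsection{Partition into two blocks}
The next lemma shows that doubling $r$ barely worsens a bound on $F(r)/r$.

\begin{lemma}\label{lem:double}
Let $r\geq R$ be an integer and $0<\kappa\leq2$. If $F(r)\leq\kappa\rho r$, then $F(2r)\leq(\kappa+r^{-1/3})\cdot2\rho r$.
\end{lemma}
\begin{proof}
Let $\ell(x)\leq2dr$ and draw $H$ from $\calD(K_{xu})$. Index the cells of $K_{xu}$ by $[x_1]\times\cdots\times[x_d]$, so that the edge $e$ lies in cell $(\lceil e_1/u_1\rceil,\ldots,\lceil e_d/u_d\rceil)$. There are $N(x)^d\leq(2r+1)^d$ cells.

Call a cell $v$ \emph{central} if $\ell(v)=\lfloor\ell(x)/2\rfloor$. For such a cell, let $H_v^-$ be the part of $H$ in the cells $w\preceq v$, and $H_v^+$ the part in the cells $w\succeq v$. By monotonicity these two blocks have distributions $\calD(K_{vu})$ and $\calD(K_{(x-v+\one)u})$. Both $\ell(v)$ and $\ell(x-v+\one)=\lceil\ell(x)/2\rceil$ are at most $dr$, so the medians of $L(H_v^-)$ and $L(H_v^+)$ are at most $z=\kappa\rho r$.

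The cells met by a non-crossing matching form a chain. Extend this chain to an increasing lattice path from $\one$ to $x$. The path passes through a central cell $v$, and each edge of the matching lies in $H_v^-$ or in $H_v^+$. Hence
\begin{equation}\label{eqn:split}
L(H)\ \leq\ \max_{v\text{ central}}\bigl(L(H_v^-)+L(H_v^+)\bigr)\,.
\end{equation}
Put $y=z+\rho r^{2/3}\leq3\rho r$. By Lemma~\ref{lem:conc}(ii) and $\rho\geq1$, each block satisfies
\[
\prob{L(H_v^{\pm})\geq y}\ \leq\ 2\exp\Bigl(-\frac{h\rho^2r^{4/3}}{3\rho r}\Bigr)\ \leq\ 2\exp(-hr^{1/3}/3)\,.
\]
There are at most $2(2r+1)^d$ blocks, so~\eqref{eqn:split}, a union bound and~\eqref{eqn:R} give $\prob{L(H)\geq2y}<1/2$. Every median of $L(H)$ is therefore less than $2y=(\kappa+r^{-1/3})\cdot2\rho r$.
\end{proof}

\subsection{Upper bounds for the mean, tail and median}
Recall that $q\geq R$ and that both are powers of $2$. Starting from~\eqref{eqn:base}, apply Lemma~\ref{lem:double} for $r=R,2R,\ldots,q/2$. The total increase of $\kappa$ is at most $R^{-1/3}\sum_{i\geq0}2^{-i/3}\leq5R^{-1/3}\leq\delta$. So $\kappa\leq1+4\delta\leq2$ throughout, and $F(q)\leq(1+4\delta)\rho q$. Since $\ell(q\one)\leq dq$, it follows from~\eqref{eqn:round} that
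\[
\mu(n)\ \leq\ F(q)\ \leq\ \frac{1+4\delta}{1-\delta}\,M\ \leq\ (1+6\delta)M\ \leq\ (1+\epsilon/2)M\,.
\]
Lemma~\ref{lem:conc}(iii) gives $\expec{L_n}\leq(1+\delta)(1+6\delta)M\leq(1+\epsilon)M$. Lemma~\ref{lem:conc}(ii), with $z=(1+\epsilon/2)M$, gives
\[
\prob{L_n\geq(1+\epsilon)M}\ \leq\ 2\exp\Bigl(-\frac{h\epsilon^2M}{4(1+\epsilon)}\Bigr)\ =\ 2P_+^2\ \leq\ P_+\ <\ \frac12\,.
\]
This proves~\eqref{eqn:upper} and shows that every median of $L_n$ is less than $(1+\epsilon)M$. The proof of the Main Theorem is complete.\qed

\section{Application to the binomial model}\label{sec:appl}
Let $d=2$, and let $\calG$ be the model that keeps each edge of $K_{n_1,n_2}$ independently with probability $1/t$. It is monotone and block independent. Changing one edge changes $L$ by at most $1$, and a matching of size $r$ is certified by its $r$ edges. So Talagrand's inequality~\cite[Theorem~2.29]{jlr00} gives $\calG$ the concentration constant $1/4$, as noted in~\cite[\S1.2]{ks11}.

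Kiwi and Soto show that $\calG$ admits a $(2,1/2,3/4)$-median. To test the endpoint we need a larger $\theta$. We use the familiar discretization of a Poisson process (see, e.g.,~\cite{begg15}). We also use the theorem that the length of a longest increasing subsequence of a uniform permutation of $[k]$, divided by $2\sqrt k$, tends to $1$ in probability~\cite{hammersley72,ls77,vk77}.

\begin{proposition}\label{prop:binomial}
The model $\calG$ admits a $(2,1/2,1)$-median.
\end{proposition}
\begin{proof}
Put $M=2N/\sqrt t$. It suffices to show that $L_n/M\to1$ in probability along every sequence with $t\to\infty$, $N^2/t\to\infty$ and $S/t\to0$.

Take a Poisson process of intensity $-\ln(1-1/t)$ in $[0,n_1]\times[0,n_2]$, and make $(i,j)$ an edge if $(i-1,i]\times(j-1,j]$ contains a point. This graph has distribution $\calG(K_n)$. The number $Z$ of points satisfies $Zt/N^2\to1$ in probability. Given $Z$, the permutation $\pi$ that records the relative order of the points is uniform, and it is independent of the sorted lists of abscissas and of ordinates. Choose a longest increasing chain $C$ of points by a rule that depends on $\pi$ only. Then $|C|/M\to1$ in probability, and $L_n\leq|C|$.

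Delete a point from $C$ if, among all $Z$ points, the next larger abscissa or the next larger ordinate is within distance $1$ of its own. The remaining points lie in distinct rows and columns, so they give a non-crossing matching. A given gap between $Z$ uniform points of $[0,n_j]$ is at most $1$ with probability $1-(1-1/n_j)^Z\leq Z/n_j$. Given $Z$ and $\pi$, the expected fraction of $C$ deleted is thus at most $Z/n_1+Z/n_2=ZS/N^2$. This tends to $0$ in probability, and Markov's inequality finishes the proof.
\end{proof}

The conclusions of the Main Theorem therefore hold for $\calG$, with $M=2N/\sqrt t$, whenever $t\geq t_0$, $N\geq A\sqrt t$ and $S\leq\sqrt t\,N/A$.

\begin{remark}\label{rem:endpoint}
For the parameters of Proposition~\ref{prop:binomial} we have $\lambda/(d-1)=\theta-\lambda=1/2$, so the statement printed in~\cite{ks11} allows $g(t)=2\sqrt t$. Take $n=(tk,k)$ with arbitrarily large integers $t$ and $k$. Then $N=k\sqrt t$ and $S=(t+1)k\leq g(t)N$, so its hypotheses are met. However, $L_n\leq k=M/2$ always, and all three lower bounds fail for $\epsilon<1/2$. The case $\eta=\theta-\lambda$ must therefore be excluded from that statement.
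\end{remark}

\end{document}
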